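\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem}

\newcommand{\AComega}{\mathsf{AC}_\omega}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ll}{\mathrm{L}}
\newcommand{\Vv}{\mathrm{V}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newenvironment{parts}{\begin{enumerate}[label={\upshape(\alph*)}]}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
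\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Regularity properties without $\DC(\R)$]{Does $\AComega$ imply $\DC(\R)$, if all sets of reals are regular?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Axiom of Determinacy implies countable choice for sets of reals and the classical regularity properties. Whether it implies $\DC(\R)$, dependent choice on the reals, is a long-standing problem. We show that these consequences of determinacy do not suffice. From an inaccessible cardinal, which is necessary, we construct a model of $\ZF+\AComega$ in which $\DC(\R)$ fails, although every set of reals is Lebesgue measurable and has the Baire, Ramsey and perfect set properties, and every total relation on the reals can be uniformized almost everywhere. We also prove that under determinacy $\DC(\R)$ is equivalent to the well-foundedness of the Wadge hierarchy.
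\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a nonempty set. A relation $R\subseteq X^2$ is \textbf{total} if every section $R(x)=\{y\mid x\mathrel{R}y\}$ is nonempty, and an \textbf{$R$-chain} is an infinite sequence $x_0\mathrel{R}x_1\mathrel{R}\cdots$. The local forms of dependent and countable choice are:
\begin{gather}
\text{Every total relation on $X$ has a chain.}\tag{$\DC(X)$}\\
\text{Every $\omega$-sequence of nonempty subsets of $X$ has a choice function.}\tag{$\AComega(X)$}
\end{gather}
The axioms $\DC$ and $\AComega$ assert these for all $X$.

Andretta and Notaro~\cite{AN} showed that there can be a set of reals $A$ with $\DC(A)$ and $\neg\AComega(A)$. They also observed that such a set must fail to have the perfect set property. Thus regularity of the sets of reals restores the implication $\DC(A)\Rightarrow\AComega(A)$. This paper asks whether it restores the converse implication.

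Jensen~\cite{Jensen} proved that $\AComega$ does not imply $\DC(\R)$, and Friedman, Gitman and Kanovei~\cite{FGK} obtained a $\Pi^1_2$ counterexample. In both cases the counterexample is a tree of generic reals, and the perfect set property fails. At the other extreme, the \textbf{Axiom of Determinacy} $\AD$ implies $\AComega(\R)$, and it is a well-known open problem whether it implies $\DC(\R)$. Kechris~\cite{Kechris} proved that it does in $\Ll(\R)$.

Let $\Reg$ be the conjunction of the following statements.
\begin{enumerate}[label={\upshape(R\arabic*)}]
\item\label{R1} Every set of reals is Lebesgue measurable and has the Baire property.
\item\label{R2} Every $Y\subseteq[\omega]^\omega$ is Ramsey: there is an infinite $a\subseteq\omega$ such that $[a]^\omega$ is contained in $Y$ or disjoint from $Y$.
\item\label{R3} If $O\subseteq\R^2$ is an open graph, then every $Y\subseteq\R$ either is a countable union of $O$-independent sets or contains a nonempty perfect $O$-clique.
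\item\label{R4} Every total relation on $\R$ contains a function with comeager domain, and a function with conull domain.
\end{enumerate}
The perfect set property is~\ref{R3} for the complete graph. All four statements hold in Solovay's model~\cite{Solovay,Mathias,Feng}, and all but possibly~\ref{R2} follow from $\AD$. Solovay's model satisfies $\DC$, whereas in the variants due to Truss~\cite{Truss} with $\omega_1$ singular, even $\AComega(\R)$ fails. Our main result, Theorem~\ref{th:main}, is that
\[
\ZF+\AComega+\Reg+\neg\DC(\R)
\]
is consistent relative to an inaccessible cardinal. To our knowledge, no model of $\AComega+\neg\DC(\R)$ was previously known in which all sets of reals are measurable, or have the Baire property, or have the perfect set property.

Sections~\ref{sec:basic} and~\ref{sec:coding} develop the coding forcing on which the proof rests, and the model is built in Section~\ref{sec:main}. We do not settle whether $\AD$ implies $\DC(\R)$, but in Section~\ref{sec:complementary} we show that this is the same problem as whether $\AD$ proves the Wadge hierarchy well-founded.

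\subsection*{Notation}
We follow~\cite{Jech}. The reals $\R$ are identified with ${}^\omega2$, except in Section~\ref{subsec:Wadge}, and $N_u$ is the basic open set determined by $u$. Graphs are symmetric and irreflexive. In a forcing notion, $q\le p$ means that $q$ is stronger than $p$. For $c,d\subseteq\kappa$, we write $c=^*d$ if $c\mathbin{\triangle}d$ is bounded in $\kappa$.

\section{Basic constructions}\label{sec:basic}

\subsection{The Levy collapse}
Let $\kappa$ be inaccessible in a transitive model $W$ of $\ZFC$. A forcing is \textbf{small} if it is equivalent to one of size less than $\kappa$, and a \textbf{small extension} is a generic extension by a small forcing. A \textbf{Levy extension} is a generic extension by $\CC=\mathrm{Col}(\omega,{<}\kappa)$. The following facts are standard; see \cite{Solovay} and \cite[Chapters 15 and 26]{Jech}.

\begin{proposition}\label{prop:Levy}\leavevmode
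\begin{parts}
\item A small extension of a small extension of $W$ is a small extension of $W$. If $W\subseteq W'\subseteq W''$ are models of $\ZFC$ and $W''$ is a small extension of $W$, then both steps are small extensions.
\item If $\QQ$ is small and $\beta<\kappa$, then $\QQ\times\CC$ and $\CC\res[\beta,\kappa)$ are both equivalent to $\CC$.
\item In a Levy extension $W[G]$ we have $\kappa=\omega_1$, and every real belongs to $W[G\res\beta]$ for some $\beta<\kappa$. Moreover, $W[G]$ is a Levy extension of every small extension of $W$ that it contains.
\end{parts}
\end{proposition}

\subsection{Code sets}
Until the end of Section~\ref{sec:main}, the ground model is $\Ll$ and $\kappa$ is its least inaccessible cardinal. Cardinalities and cardinal successors are computed in $\Ll$ unless another model is specified.

For an infinite cardinal $\gamma<\kappa$ let $I_\gamma=[\gamma,\gamma^+)$. A set $D\subseteq[\omega,\kappa)$ in $\Ll$ is \textbf{thin} if it is bounded in $\kappa$ and $|D\cap I_\gamma|\le\gamma$ for all $\gamma$. An ordinal $\alpha\in[\omega_1,\kappa)$ has \textbf{successor type} if $|\alpha|$ is a successor cardinal, and \textbf{singular type} if $|\alpha|$ is singular. By the choice of $\kappa$ there is no third case.

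For $\alpha$ of singular type, let $\nu(\alpha)$ be the least $\nu>\alpha$ such that $\Ll_\nu\models\ZF^-$ and $\Ll_\nu$ contains both a bijection between $\alpha$ and $|\alpha|$ and a witness that $|\alpha|$ is singular. Then $\nu(\alpha)<|\alpha|^+$.

\begin{lemma}\label{lem:codes}
In $\Ll$ there is a sequence $\vec F=\langle F_\alpha\mid\omega_1\le\alpha<\kappa\rangle$, with $F_\alpha$ a cofinal subset of $|\alpha|$, such that:
\begin{parts}
\item if $|\alpha|=\gamma^+$, then $F_\alpha\subseteq I_\gamma$;
\item if $\alpha$ has singular type, then $F_\alpha$ is thin, consists of ordinals of successor type, and is disjoint from $F_\beta$ for every $\beta$ of successor type;
\item if $\alpha$ has singular type and $D\in\Ll_{\nu(\alpha)}$ is thin, then $F_\alpha\cap D$ is bounded in $|\alpha|$;
\item if $\alpha\ne\beta$, then $F_\alpha\cap F_\beta$ is bounded in $\min(|\alpha|,|\beta|)$.
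\end{parts}
\end{lemma}

\begin{proof}
Color each $I_\gamma$ with the ordinals below $\gamma$, using every color $\gamma^+$ times. Let the $F_\alpha$ with $|\alpha|=\gamma^+$ be pairwise almost disjoint cofinal subsets of $I_\gamma$ of color $0$.

For singular $\eta<\kappa$, fix a set $C_\eta$ of successor cardinals above $\cf\eta$ that is cofinal in $\eta$ and has order type $\cf\eta$. Define $F_\alpha$ by recursion on $\alpha\in I_\eta$. List as $\langle D_\xi\mid\xi<\eta\rangle$ the thin members of $\Ll_{\nu(\alpha)}$ together with the $F_\beta$ for $\eta\le\beta<\alpha$. For each $\gamma\in C_\eta$, put into $F_\alpha$ one point of color $\cf\eta$ from $I_\gamma\setminus\bigcup_{\xi<\gamma}D_\xi$.

It remains to check (d) when $|\beta|<|\alpha|$ are both singular. If their cofinalities differ, then $F_\alpha$ and $F_\beta$ have different colors. Otherwise $F_\alpha\cap|\beta|$ has order type less than $\cf|\beta|$, so it is bounded in $|\beta|$.
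\end{proof}

\section{The coding forcing}\label{sec:coding}

We need a generic subset of $\kappa$ that is determined by its part below $\omega_1$, but whose tails add no short sequences. We use a pared-down form of Jensen coding~\cite{BJW,Friedman}, with the almost disjoint coding of Jensen and Solovay~\cite{JS} at successor cardinals. The use of condensation to prove distributivity is also Jensen's idea. Since we need products of many copies of the forcing, we give full proofs.

\begin{definition}\label{def:P}
A condition of $\PP$ is a triple $p=(D_p,s_p,r_p)\in\Ll$ such that:
\begin{enumerate}[label={(\arabic*)}]
\item $D_p$ is thin and $s_p\subseteq D_p$;
\item\label{cond:sing} for every $\alpha$ of singular type, $\alpha\in s_p$ if and only if $s_p\cap F_\alpha$ is cofinal in $|\alpha|$;
\item $r_p\subseteq D_p\setminus s_p$ consists of ordinals of successor type, and $|r_p\cap I_{\gamma^+}|\le\gamma$ for all $\gamma$.
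\end{enumerate}
We let $q\le p$ if $D_q\supseteq D_p$, $s_q\cap D_p=s_p$, $r_q\supseteq r_p$, and $(s_q\setminus s_p)\cap F_\alpha=\emptyset$ for all $\alpha\in r_p$.
\end{definition}

Replacing $D_p$ by any larger thin set gives an extension of $p$. We call this \textbf{padding}. The generic set $b\subseteq\kappa$ is the union of the $s_p$ for $p$ in the generic filter. The filter can be recovered from $b$, as the set of $p$ such that $b\cap D_p=s_p$ and $(b\setminus s_p)\cap F_\alpha=\emptyset$ for all $\alpha\in r_p$. Indeed, any member of the filter has an extension $q$ in the filter with $D_q\supseteq D_p$, and then $(D_q,s_q,r_q\cup r_p)$ extends both $q$ and such a $p$.

Given $p$, any ordinal of successor type above $\sup D_p$ can be put into $b$ or kept out of it. Hence
\begin{equation}\label{eq:new}
\text{if $b$ is generic over $M$, then $b\ne^*c$ for every $c\in M$.}
\end{equation}

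For $a\subseteq\omega_1^{\Ll}$, define $\hat a\subseteq\kappa$ recursively by $\hat a\cap\omega_1^{\Ll}=a$ and, for $\alpha\ge\omega_1^{\Ll}$,
\[
\alpha\in\hat a\iff\hat a\cap F_\alpha\text{ is cofinal in }|\alpha|.
\]

\begin{lemma}\label{lem:decode}
If $b$ is $\PP$-generic and $a=b\cap\omega_1^{\Ll}$, then $b=\hat a$.
\end{lemma}

\begin{proof}
We check that $b$ satisfies the recursion. If $\alpha$ has singular type, pad so that $F_\alpha\cup\{\alpha\}\subseteq D_p$ and use~\ref{cond:sing}.

Suppose that $|\alpha|=\gamma^+$ and $\alpha\in D_p$. If $\alpha\notin s_p$, then adding $\alpha$ to $r_p$ forces $b\cap F_\alpha$ to be bounded. Assume $\alpha\in s_p$. By Lemma~\ref{lem:codes}(a),(d), every sufficiently large $\xi\in F_\alpha$ lies outside $D_p\cup\bigcup_{\beta\in r_p}F_\beta$. If $\gamma$ is regular, we can add any such $\xi$ to $D_p$ and $s_p$.

If $\gamma$ is singular, take $\xi$ so large that also $D_p\cap\gamma\in\Ll_\xi$, and add $\{\xi\}\cup(F_\xi\setminus D_p)$ to $D_p$ and $s_p$. Clause~\ref{cond:sing} holds at $\xi$ by Lemma~\ref{lem:codes}(c). It is undisturbed elsewhere by (b) and (d), and the result extends $p$ by (b). In either case $b\cap F_\alpha$ is cofinal by density.
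\end{proof}

For an index set $U\in\Ll$, let $\PP_U$ be the product in $\Ll$ of copies of $\PP$ indexed by $U$, with supports of size less than $\kappa$. Its generic object is a sequence $b_U=\langle b_t\mid t\in U\rangle$, which determines the generic filter as above.

Let $\delta<\kappa$ be $\omega$ or a successor cardinal. The \textbf{upper part} of $p\in\PP$ is
\[
p^\delta=(D_p\setminus\delta,\ s_p\setminus\delta,\ r_p\setminus\delta^+).
\]
Its \textbf{lower part} is $(D_p\cap\delta,s_p\cap\delta,r_p\cap\delta^+)$, and its \textbf{stem} is $(D_p\cap\delta,s_p\cap\delta)$. The upper parts form a suborder $\PP^\delta$ of $\PP$, and $p\le p^\delta$. If $q\in\PP^\delta$ and $q\le p^\delta$, then the componentwise union of $p$ and $q$ is a common extension with upper part $q$. This is because clause~\ref{cond:sing} above $\delta$ ignores $s_p\cap\delta$, and because for $\alpha$ of successor type $F_\alpha$ lies below $\delta$ if $\alpha<\delta^+$, and is disjoint from $\delta$ otherwise. So $\PP^\delta$ is a complete subforcing, with generic set $b\setminus\delta$.

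All this applies coordinatewise to products. We obtain a complete subforcing $\PP_U^\delta$ of $\PP_U$, with generic $b_U^\delta=\langle b_t\setminus\delta\mid t\in U\rangle$. Note that $b_U^\omega=b_U$.

\begin{proposition}\label{prop:distributive}
If $\delta<\kappa$ is a successor cardinal and $|S|\le\delta$, then $\PP_S^\delta$ adds no $\delta$-sequences of ordinals.
\end{proposition}

\begin{proof}
Work in $\Ll$, and assume that $S\subseteq\delta$. Let $p\in\PP_S^\delta$, and let $\mathcal D_i$, for $i<\delta$, be dense open sets. We find an extension of $p$ that lies in all of them. Put $x=(\delta,S,p,\langle\mathcal D_i\mid i<\delta\rangle,\vec F)$. Let $\langle\zeta_i\mid i\le\delta\rangle$ enumerate the first $\delta+1$ ordinals $\zeta<\kappa^+$ with $x\in\Ll_\zeta\prec\Ll_{\kappa^+}$. This sequence is continuous.

For a cardinal $\gamma\in[\delta,\kappa)$, let $M_i(\gamma)$ be the set of elements definable in $\Ll_{\kappa^+}$, or equivalently in $\Ll_{\zeta_i}$, from parameters in $\gamma\cup\{x\}\cup\{\zeta_j\mid j<i\}$. As $\kappa$ is inaccessible, there is a least cardinal $\theta_i\in[\delta,\kappa)$ with $M_i(\theta_i)\cap\kappa=\theta_i$, and clearly $\theta_i>\delta$. Define
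\[
K_i=\{\alpha\in[\delta,\theta_i)\mid\alpha\in M_i(|\alpha|)\}.
\]
These sets are thin and increase with $i$. The $\zeta_j$ with $j<i$ are the ordinals $\zeta<\zeta_i$ such that $x\in\Ll_\zeta\prec\Ll_{\zeta_i}$. Hence $\theta_i$ and $\langle K_j\mid j\le i\rangle$ belong to $M_{i+1}(\delta)$, and in particular $\theta_i<\theta_{i+1}$. For limit $\lambda$ we have $M_\lambda(\sup_{i<\lambda}\theta_i)=\bigcup_{i<\lambda}M_i(\theta_i)$. It follows that $\theta_\lambda=\sup_{i<\lambda}\theta_i$ and $K_\lambda=\bigcup_{i<\lambda}K_i$.

\begin{claim}\label{claim:absorb}
If $\delta\le\gamma<\theta_i$ and $D\in M_i(\gamma)$ is thin, then $D\setminus\gamma\subseteq K_i$.
\end{claim}

\begin{proof}
We first show that $\mu\in M_i(\mu)$ for every cardinal $\mu\in[\delta,\theta_i)$. Let $\mu'$ be the least element of $M_i(\mu)\cap[\mu,\kappa)$, and suppose that $\mu'>\mu$. If $\cf\mu'<\mu'$, then $\cf\mu'<\mu$, so $M_i(\mu)$ is cofinal in $\mu'$, which is absurd. Hence $\mu'$ is regular, and so it is a successor cardinal. Its predecessor lies in $M_i(\mu)$ and is therefore less than $\mu$. This gives $\mu'\le\mu$, a contradiction.

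Now $\sup D\in M_i(\theta_i)\cap\kappa=\theta_i$. For each cardinal $\mu\in[\gamma,\theta_i)$, the set $D\cap I_\mu$ belongs to $M_i(\mu)$ and has size at most $\mu$, so it is a subset of $M_i(\mu)$.
\end{proof}

\begin{claim}\label{claim:limit}
Let $\lambda\le\delta$ be a limit ordinal, let $\alpha$ have singular type, and let $\eta=|\alpha|$.
\begin{parts}
\item If $\alpha\in K_\lambda$, then some $K_i$ with $i<\lambda$ contains $\alpha$ and a tail of $F_\alpha$.
\item If $\alpha\notin K_\lambda$, then $F_\alpha\cap K_\lambda$ is bounded in $\eta$.
\end{parts}
\end{claim}

\begin{proof}
(a) Take $i<\lambda$ with $\alpha\in K_i$. Since $\eta$ is a limit cardinal, $\alpha\in M_i(\gamma)$ for some $\gamma\in[\delta,\eta)$. Apply Claim~\ref{claim:absorb} to $F_\alpha$.

(b) We may assume that $\delta<\eta\le\theta_\lambda$. By condensation, let $\pi\colon M_\lambda(\eta)\to\Ll_\beta$ be the transitive collapse. If $\eta=\theta_\lambda$, then $\eta=\pi(\kappa)$ is regular in $\Ll_\beta$. If $\eta<\theta_\lambda$, then $\eta\in M_\lambda(\eta)$, and $\pi(\eta^+)=M_\lambda(\eta)\cap\eta^+$ is a cardinal of $\Ll_\beta$ in the interval $(\eta,\alpha]$. In both cases $\beta<\nu(\alpha)$.

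The sets $\Ll_{\pi(\zeta_j)}$, for $j<\lambda$, form an elementary chain with union $\Ll_\beta$. Conversely, if $\zeta<\beta$ and $\pi(x)\in\Ll_\zeta\prec\Ll_\beta$, then $\Ll_\zeta\prec\Ll_{\pi(\zeta_j)}$ for some $j<\lambda$, so $\pi^{-1}(\zeta)$ is one of the $\zeta_i$. Hence the set $Z=\{\pi(\zeta_j)\mid j<\lambda\}$ belongs to $\Ll_{\nu(\alpha)}$.

Since $\pi$ is the identity on $\eta$, the set $K_\lambda\cap\eta$ consists of those $\xi\in[\delta,\eta)$ that are definable in $\Ll_\beta$ from parameters in $|\xi|\cup\{\pi(x)\}\cup Z$. Cardinalities below $\eta$ are computed correctly in $\Ll_\eta$, so $K_\lambda\cap\eta\in\Ll_{\nu(\alpha)}$. Now use Lemma~\ref{lem:codes}(c).
\end{proof}

We define a descending sequence $\langle p_i\mid i\le\delta\rangle$ with $D_{p_i(t)}=K_i$ for all $t\in S$. Let $p_0$ be $p$ padded to $K_0$. Let $p_{i+1}$ be the $<_{\Ll}$-least extension of $p_i$ in $\mathcal D_i$, padded to $K_{i+1}$. At limits take componentwise unions. We have $p\in M_0(\delta)$, and $p_i\in M_{i+1}(\delta)$ because $p_i$ is definable from $x$ and $\langle K_j\mid j\le i\rangle$. So the paddings are possible by Claim~\ref{claim:absorb}.

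At a limit $\lambda$, the size restrictions hold because $\lambda\le\delta$. To check~\ref{cond:sing}, fix $t$ and write $s_i=s_{p_i(t)}$. In case (a) of Claim~\ref{claim:limit}, clause~\ref{cond:sing} at $\alpha$ is inherited from $s_i=s_\lambda\cap K_i$. In case (b), both sides of the equivalence are false. So $p_\lambda$ is a condition extending all earlier $p_i$, and $p_\delta$ is as required.
\end{proof}

\begin{corollary}\label{cor:factor}
Let $S\subseteq S^+$ be sets in $\Ll$ of size less than $\kappa$, and let $b_{S^+}$ be generic. Let $\delta<\kappa$ be a successor cardinal greater than $|S^+|$.
\begin{parts}
\item The quotient of $\PP_S$ by $b_S^\delta$ is small.
\item $\kappa$ is inaccessible in $\Ll[b_S]$.
\item Every subset of $\delta$ in $\Ll[b_S][b_{S^+}^\delta]$ belongs to $\Ll[b_S]$.
\end{parts}
\end{corollary}

\begin{proof}
The quotient consists of the conditions whose upper parts lie in the generic filter on $\PP_S^\delta$. Any two such upper parts have a common extension in that filter. Thus two conditions of the quotient with the same lower part are compatible with the same conditions, and may be identified. There are fewer than $\kappa$ lower parts, which proves (a).

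Two conditions of the quotient with the same stems are compatible: extend both upper parts within the filter, and take the union of the sets $r$. By $\mathsf{GCH}$ there are at most $\delta$ sequences of stems. So antichains have size at most $\delta$, in $\Ll[b_S^\delta]$ as well as in $\Ll[b_{S^+}^\delta]$.

By Proposition~\ref{prop:distributive}, in either of these models every nice name in the quotient for a function from $\delta$ to the ordinals belongs to $\Ll$, and has size at most $\delta$ there. This proves (c), and shows that every function $\delta\to\kappa$ in $\Ll[b_S]$ is bounded. After identifying conditions with their lower parts, there are fewer than $\kappa$ nice names for subsets of $\delta$. As $\delta$ can be arbitrarily large, (b) follows.
\end{proof}

\section{The main result}\label{sec:main}

\begin{theorem}\label{th:main}
If $\ZFC$ is consistent with the existence of an inaccessible cardinal, then $\ZF+\AComega+\Reg+\neg\DC(\R)$ is consistent.
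\end{theorem}

The hypothesis is optimal: by Specker~\cite{Specker}, $\AComega$ and the perfect set property imply that $\omega_1$ is inaccessible in $\Ll$.

\subsection{Outline of the proof}
As in~\cite{Jensen,FGK}, we place generic objects on the nodes of a tree and keep only the reals that depend on a well-founded subtree. This gives $\AComega$ and leaves the tree without a branch. Our objects are $\PP$-generic subsets of $\kappa$, we collapse $\kappa$ to $\omega_1$, and the model remembers each object only modulo bounded sets.

The coding ensures that every node is still named by a real, so that $\DC(\R)$ fails. On the other hand, a sufficiently short tail of a new generic object adds no dense subsets to a given small forcing, so it is mutually generic with every generic for that forcing. Since only tails matter, we can rebuild the whole model over any such generic (Proposition~\ref{prop:absorption}). This takes the place of Solovay's factor lemma.

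\subsection{The symmetric system}
Let $\TT$ be the set of nonempty finite sequences from $\kappa$, ordered by inclusion. A \textbf{support} is a set $S\subseteq\TT$ in $\Ll$ of size less than $\kappa$ that is closed under nonempty initial segments and has no infinite branch. Supports are closed under finite unions. Each support has a rank function, so it has no infinite branch in any outer model.

Suppose that $M\supseteq\Ll$ is a model of $\ZFC$ in which $\kappa$ is inaccessible, that $S$ is a support, and that $c=\langle c_t\mid t\in S\rangle\in M$ is a sequence of subsets of $\kappa$. Let $(b,H)$ be $\PP_{\TT\setminus S}\times\CC$-generic over $M$, and put $c_t=b_t$ for $t\notin S$. Define
\[
\R^*=\bigcup\{\R\cap M[b_{S'\setminus S}][H]\mid S'\supseteq S\text{ is a support}\}.
\]
Let $E$ be the set of pairs $(d,d')$ of subsets of $\kappa$, each constructible from a member of $\R^*$, such that
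\[
d=^*c_t\quad\text{and}\quad d'=^*c_{t^\frown\langle\xi\rangle}\qquad\text{for some }t\in\TT\text{ and }\xi<\kappa.
\]
Let $\NN(M,c,b,H)$ be the least inner model of $\ZF$ having $\R^*$ and $E$ as elements, and let $\dot\NN$ denote it in the forcing language over $M$. Formulas interpreted in this model may use $\R^*$ and $E$ as constants. The model has a definable surjection from $\mathrm{Ord}\times\R^*$ onto its universe. By a \textbf{parameter from $M$} we mean a tuple of ordinals and elements of $\Vv_\kappa^M$. These elements are hereditarily countable in $M[H]$, so they belong to the model.

An automorphism of $\TT$ in $\Ll$ that fixes $S$ pointwise acts on $\PP_{\TT\setminus S}$ by permuting coordinates. It also permutes the supports containing $S$, so it leaves $\R^*$ and $E$ unchanged. Automorphisms of $\CC$ in $\Ll$ leave them unchanged as well.

\begin{lemma}[Restriction Lemma]\label{lem:restriction}
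Let $z$ be a parameter from $M$, let $S'\supseteq S$ be a support, and let $\beta<\kappa$. If $(p,e)\in\PP_{\TT\setminus S}\times\CC$ forces
\[
\text{``there is a real $w\in M[\dot b_{S'\setminus S}][\dot H\res\beta]$ such that $\dot\NN\models\varphi(w,z)$''},
\]
then so does $(p\res S',1)$. In particular, the trivial condition decides every statement $\dot\NN\models\varphi(z)$.
\end{lemma}

\begin{proof}
Suppose that $(p',e')\le(p\res S',1)$ forces the negation. Every node has $\kappa$ siblings. So by permuting siblings among the minimal nodes of $\TT\setminus S'$, we obtain an automorphism of $\TT$ that fixes $S'$ pointwise and moves the rest of the support of $p'$ off the support of $p$. A permutation of $\omega$ induces an automorphism of $\CC$ that makes $e'$ compatible with $e$. Both automorphisms preserve the displayed statement, and together they send $(p',e')$ to a condition compatible with $(p,e)$. This is a contradiction. For the last assertion take $S'=S$.
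\end{proof}

Let $\varphi^*(z,c)$ be the formula saying that the trivial condition forces $\dot\NN\models\varphi(z)$, where $\dot\NN$ is built from $c$.

\subsection{The model}
Fix $(b,G)$ generic over $\Ll$ for $\PP_\TT\times\CC$, and let
\[
\NN=\NN(\Ll,\emptyset,b,G).
\]
From now on $\R^*$ and $E$ refer to this model. Thus $\R^*=\bigcup_S(\R\cap\Ll[b_S][G])$, with $S$ ranging over the supports. By Corollary~\ref{cor:factor}(b), each $\Ll[b_S][G]$ is a Levy extension of $\Ll[b_S]$.

\begin{definition}
Let $S$ be a support, and let $\delta<\kappa$ be $\omega$ or a successor cardinal. A \textbf{base over $b_S^\delta$} is a small extension of $\Ll[b_S^\delta]$ that is contained in $\Ll[b_{S^+}][G]$ for some support $S^+$.
\end{definition}

If $M$ is a base, then $\kappa$ is inaccessible in $M$. Every element of $\Vv_\kappa^M$ is hereditarily countable in some $\Ll[b_{S^+}][G]$, and hence in $\NN$. The bases $\Ll[b_S][G\res\alpha]$ over $b_S$, for $\alpha<\kappa$, are called \textbf{standard}. Every member of $\R^*$ belongs to a standard base.

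\begin{lemma}\label{lem:enlarge}
Let $M=\Ll[b_S][G\res\alpha]$ be a standard base, let $S^+\supseteq S$ be a support, and let $\rho<\kappa$. For every sufficiently large successor cardinal $\varepsilon<\kappa$, the model $M[b_{S^+}^\varepsilon]$ is a base over $b_{S^+}^\varepsilon$ with the same subsets of $\rho$ as $M$.
\end{lemma}

\begin{proof}
The model lies between $\Ll[b_{S^+}^\varepsilon]$ and its small extension $\Ll[b_{S^+}][G\res\alpha]$, so it is a base. A nice $\CC\res\alpha$-name for a subset of $\rho$ is coded by a subset of $\varepsilon$. By Corollary~\ref{cor:factor}(c), every such name in $\Ll[b_S][b_{S^+}^\varepsilon]$ belongs to $\Ll[b_S]$.
\end{proof}

\begin{proposition}\label{prop:absorption}
Let $M$ be a base over $b_S^\delta$. There is a pair $(b',H)$, generic over $M$ for $\PP_{\TT\setminus S}\times\CC$, such that $b'_t=^*b_t$ for all $t\notin S$, and $\NN(M,b_S^\delta,b',H)=\NN$ with the same $\R^*$ and $E$.
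\end{proposition}

\begin{proof}
Write $M=\Ll[b_S^\delta][g]$, where $g$ is generic for a forcing on an ordinal $\rho<\kappa$. Take a support $S^+\supseteq S$ with $M\subseteq\Ll[b_{S^+}][G]$, and put $U=S^+\setminus S$. Let $\varepsilon<\kappa$ be a successor cardinal greater than $\rho$, $\delta$ and $|S^+|$, and let
\[
W=\Ll[b_S^\delta][b_U^\varepsilon].
\]

Every $a\subseteq\rho$ in $W$ belongs to $\Ll[b_S^\delta]$. Indeed, $a\in\Ll[b_S]$ by Corollary~\ref{cor:factor}(c), and $b_U^\varepsilon$ is generic over $\Ll[b_S]$. So if $\dot a\in\Ll[b_S^\delta]$ is a name for $a$, then some condition $p$ forces $\dot a=\check a$ over $\Ll[b_S]$, and $a=\{\xi<\rho\mid p\forces\xi\in\dot a\}$.

It follows that $g$ is generic over $W$. By the product lemma, $b_U^\varepsilon$ is generic over $M$, and $W[g]=M[b_U^\varepsilon]$.

Since $\Ll[b_{S^+}^\varepsilon]\subseteq W\subseteq\Ll[b_{S^+}]$, the model $\Ll[b_{S^+}]$ is a small extension of $W$. By Proposition~\ref{prop:Levy}, $\Ll[b_{S^+}][G]$ is a Levy extension of $W$, and hence of $M[b_U^\varepsilon]$. The quotient of $\PP_U$ by $b_U^\varepsilon$ is small, so by Proposition~\ref{prop:Levy}(b) we can split it off from this last collapse. We obtain $(b'_U,H)$, generic over $M$ for $\PP_U\times\CC$, such that $b'_t\setminus\varepsilon=b_t\setminus\varepsilon$ for $t\in U$, and
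\[
M[b'_U][H]=\Ll[b_{S^+}][G].
\]

Put $b'_t=b_t$ for $t\notin S^+$. As $b_{\TT\setminus S^+}$ is generic over $\Ll[b_{S^+}][G]$, the pair $(b',H)$ is generic over $M$. For every support $S'\supseteq S^+$ we have $M[b'_{S'\setminus S}][H]=\Ll[b_{S'}][G]$, so $\R^*$ is unchanged. Each $b_t$ has been altered only on a bounded set, so $E$ is unchanged too.
\end{proof}

\begin{corollary}\label{cor:definable}
Let $M$ be a base over $c=b_S^\delta$.
\begin{parts}
\item If $z$ is a parameter from $M$, then $\NN\models\varphi(z)$ if and only if $M\models\varphi^*(z,c)$.
\item $\R\cap\NN=\R^*$.
\item If $\QQ\in\Vv_\kappa^M$ and $g\in\NN$ is $\QQ$-generic over $M$, then $M[g]$ is a base over $c$.
\item If $d\in M$ and $d=^*b_t$, then $t\in S$.
\end{parts}
\end{corollary}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:absorption} and the Restriction Lemma. A real of $\NN$ is definable in $\NN$ from a parameter from some base, so by (a) it belongs to that base. This proves (b). In (c), the filter $g$ is hereditarily countable in $\NN$, so by (b) it belongs to some $\Ll[b_{S^+}][G]$. Part (d) follows from Proposition~\ref{prop:absorption} and~\eqref{eq:new}.
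\end{proof}

\begin{theorem}\label{th:notDC}
$\NN\models\neg\DC(\R)$.
\end{theorem}

\begin{proof}
In $\NN$, let $X=\{a\subseteq\omega_1^{\Ll}\mid\hat a\in\dom E\}$, and for $a,a'\in X$ let $a\mathrel{R}a'$ if $(\hat a,\hat a')\in E$. Since $\omega_1^{\Ll}$ is countable in $\NN$, we may regard $X$ as a set of reals. By~\eqref{eq:new}, for each $a\in X$ there is a unique $t(a)\in\TT$ with $\hat a=^*b_{t(a)}$. Every node $t$ lies in a support, so $b_t\cap\omega_1^{\Ll}\in X$ by Lemma~\ref{lem:decode}, and its node is $t$. Hence $X$ is nonempty and $R$ is total.

An $R$-chain $\langle a_n\mid n\in\omega\rangle$ in $\NN$ would be coded by a real, and so would lie in a base over some $b_S$. By Corollary~\ref{cor:definable}(d), the nodes $t(a_n)$ would determine an infinite branch of $S$. So $\DC(X)$ fails, and therefore $\DC(\R)$ fails by \cite[Proposition 2.1(a)]{AN}.
\end{proof}

The next proposition gives both countable choice and~\ref{R4}.

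\begin{proposition}\label{prop:uniformize}
Let $M=\Ll[b_S][G\res\alpha]$ be a standard base, let $z$ be a parameter from $M$, and let $\QQ\in\Vv_\kappa^M$ be a forcing. For $g\in\NN$ put $Y_g=\{w\in\R^*\mid\NN\models\varphi(w,g,z)\}$. There is a function $f\in\NN$ such that $f(g)\in Y_g$ whenever $g\in\NN$ is $\QQ$-generic over $M$ and $Y_g\ne\emptyset$.
\end{proposition}

\begin{proof}
Consider the forcing $\QQ\times\PP_{\TT\setminus S}\times\CC$ over $M$, with $\dot\NN$ built from $b_S$ over $M[\dot g]$. Let $S'\supseteq S$ be a support, let $p\in\PP_{S'\setminus S}$, and let $\beta<\kappa$. Say that $(S',p,\beta)$ \textbf{serves} $q\in\QQ$ if $(q,p,1)$ forces
\[
\text{``there is a real $w\in M[\dot g][\dot b_{S'\setminus S}][\dot H\res\beta]$ such that $\dot\NN\models\varphi(w,\dot g,z)$''}.
\]
If $g\in\NN$ is generic over $M$ and $Y_g\ne\emptyset$, then some $q\in g$ is served by a triple. This follows from Proposition~\ref{prop:absorption} and the Restriction Lemma, both applied to $M[g]$.

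All triples belong to $\Ll_\kappa$, and $\kappa$ is inaccessible in $M$. So there is a limit ordinal $\lambda<\kappa$ such that every condition that is served is served by a triple in $\Ll_\lambda$. In $\Ll$, list all triples in $\Ll_\lambda$ as $(S_i,p_i,\beta_i)$, for $i<\mu$, where $\mu<\kappa$.

\begin{claim}
There are a support $S^+\supseteq S$ and a condition $p\in\PP_{S^+\setminus S}$ in the generic filter given by $b$, such that $(S^+,p,\lambda)$ serves every condition that is served.
\end{claim}

\begin{proof}
Given any condition of $\PP_{\TT\setminus S}$, we can choose in $\Ll$ automorphisms $\pi_i$ of $\TT$, for $i<\mu$, that fix $S$ pointwise and make the sets $\pi_i[S_i\setminus S]$ disjoint from one another and from the support of that condition. By density, there is such a sequence for which $p=\bigcup_i\pi_ip_i$ belongs to the generic filter.

Let $S^+=S\cup\bigcup_i\pi_i[S_i]$. An infinite branch of $S^+$ must leave $S$, say at a node of $\pi_i[S_i]$. Each $\pi_j[S_j]$ is closed under initial segments, so by disjointness the branch stays in $\pi_i[S_i]$, which is impossible. Thus $S^+$ is a support. If $(S_i,p_i,\beta_i)$ serves $q$, then so does $(\pi_i[S_i],\pi_ip_i,\beta_i)$ by symmetry, and hence so does $(S^+,p,\lambda)$.
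\end{proof}

Put $U=S^+\setminus S$. By Lemma~\ref{lem:enlarge}, choose $\varepsilon>|S^+|$ such that the base $M^+=M[b_U^\varepsilon]$ has no new subsets of $\QQ$. Let $\QQ'\in\Vv_\kappa^{M^+}$ be the product of $\CC\res\lambda$ with the quotient of $\PP_U$ by $b_U^\varepsilon$ below $p$, where conditions are identified with their lower parts.

\begin{claim}
Suppose that $g\in\NN$ is $\QQ$-generic over $M$, that $Y_g\ne\emptyset$, and that $h\in\NN$ is $\QQ'$-generic over $M^+[g]$. Then $Y_g$ meets $M^+[g][h]$.
\end{claim}

\begin{proof}
The filter $g$ is generic over $M^+$, so $b_U^\varepsilon$ is generic over $M[g]$. Hence $M^+[g][h]=M[g][b'_U][h_0]$, where $(b'_U,h_0)$ is generic over $M[g]$ for $\PP_U\times\CC\res\lambda$ below $(p,1)$.

This model is a base over $b_{S^+}^\varepsilon$. Apply Proposition~\ref{prop:absorption} to it, and use Proposition~\ref{prop:Levy}(b) to regard the resulting collapse as generic for $\CC\res[\lambda,\kappa)$. In this way $(b'_U,h_0)$ extends to a pair $(b',H)$, generic over $M[g]$, such that $\NN(M[g],b_S,b',H)=\NN$ with the same $\R^*$ and $E$. Since $(S^+,p,\lambda)$ serves a member of $g$, the claim follows.
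\end{proof}

In $\NN$, fix enumerations in type $\omega$ of $\QQ'$, of the nice $\QQ$-names in $M^+$ for subsets of $\QQ'$, and of the nice $\QQ\times\QQ'$-names in $M^+$ for reals. Given $g$, the second enumeration yields a list of the dense subsets of $\QQ'$ in $M^+[g]$. Build a generic $h$ by meeting them in turn, always with the first suitable condition. Let $f(g)$ be the value under $g\times h$ of the first name whose value lies in $Y_g$.
\end{proof}

\begin{corollary}\label{cor:AC}
$\NN\models\AComega$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:uniformize} to a forcing consisting of $\omega$ atoms. Its generics correspond to the natural numbers, so we obtain $\AComega(\R)$. Now let $\langle A_n\mid n\in\omega\rangle$ be any sequence of nonempty sets in $\NN$, and let $\Phi\colon\mathrm{Ord}\times\R^*\to\NN$ be a definable surjection. Take $\xi_n$ least such that $\Phi(\xi_n,x)\in A_n$ for some real $x$, and choose such reals by $\AComega(\R)$.
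\end{proof}

\begin{theorem}\label{th:Reg}
$\NN\models\Reg$.
\end{theorem}

\begin{proof}
Let $Y=\{y\mid\NN\models\varphi(y,z)\}$ be a set of reals, where $z$ is a parameter from a standard base $M=\Ll[b_S][G\res\alpha]$. If $y\in\NN$ is Cohen, random or Mathias generic over $M$, then by Corollary~\ref{cor:definable}
\begin{equation}\label{eq:local}
y\in Y\iff M[y]\models\varphi^*(y,z,b_S).
\end{equation}
We can now follow Solovay~\cite{Solovay} and Mathias~\cite{Mathias}.

\ref{R1} and \ref{R4}. The reals of $M$ are countable in $\NN$. So the Cohen reals over $M$ form a comeager set, and the random reals over $M$ form a conull set. By~\eqref{eq:local}, on each of these sets $Y$ agrees with a Borel set, namely one representing the Boolean value of $\varphi^*(\dot y,z,b_S)$. This gives~\ref{R1}. Proposition~\ref{prop:uniformize}, applied to Cohen forcing and to the measure algebra of a standard base containing the relevant parameter, gives~\ref{R4}.

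\ref{R2}. By the Prikry property of Mathias forcing, some condition $(\emptyset,a)$ in $M$ decides $\varphi^*(\dot y,z,b_S)$. In $\NN$ there is a Mathias real $y\subseteq a$ over $M$. Every infinite subset of $y$ is again a Mathias real over $M$ contained in $a$. By~\eqref{eq:local}, $[y]^\omega$ is contained in $Y$ or disjoint from it.

\ref{R3}. Here an extra step is needed, since a member of $Y$ need not lie in any small extension of $M$. We may assume that $M$ contains the set of pairs $(u,v)$ with $N_u\times N_v\subseteq O$. Call a tree $T\subseteq{}^{<\omega}2$ \textbf{independent} if no such pair lies in $T^2$. Its set of branches $[T]$ is then $O$-independent. If $Y$ is covered by the sets $[T]$ for independent $T\in M$, then the first alternative holds.

Otherwise pick $y\in Y$ outside all these sets. Say $y\in\Ll[b_{S^+}][G\res\beta]$, with $S^+\supseteq S$ and $\beta\ge\alpha$. By Lemma~\ref{lem:enlarge}, there is a base $M^+=M[c]$ over some $c=b_{S^+}^\varepsilon$ that has the same reals as $M$. The model $\Ll[b_{S^+}][G\res\beta]$ is a small extension of $M^+$, and it is a base over $c$. So there are a forcing $\QQ\in\Vv_\kappa^{M^+}$, a nice name $\dot y$ and a condition $q_\emptyset$ that forces, over $M^+$,
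\[
\varphi^*(\dot y,z,c),\quad\text{and}\quad\dot y\notin[T]\text{ for every independent }T\in M^+.
\]

For $q\le q_\emptyset$, let $T_q\in M^+$ be the tree of those $u$ such that some extension of $q$ forces $u\subseteq\dot y$. Since $q\forces\dot y\in[T_q]$, this tree is not independent. So $q$ has two extensions that force $u\subseteq\dot y$ and $v\subseteq\dot y$, respectively, where $N_u\times N_v\subseteq O$.

In $\NN$, enumerate $\QQ$ and its dense open subsets in $M^+$. Build a binary tree of conditions below $q_\emptyset$, splitting as above at every node and entering the $n$-th dense set at level $n+1$. Each branch $\sigma\in{}^\omega2$ in $\NN$ generates a filter $g_\sigma$ that is generic over $M^+$. By Corollary~\ref{cor:definable}(a),(c), $\dot y_{g_\sigma}\in Y$. The map $\sigma\mapsto\dot y_{g_\sigma}$ is continuous, and it sends distinct points to $O$-related points. Its range is the required perfect clique.
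\end{proof}

Theorem~\ref{th:main} follows from Theorem~\ref{th:notDC}, Corollary~\ref{cor:AC} and Theorem~\ref{th:Reg}.

\section{Some complementary results}\label{sec:complementary}

\subsection{Subsets and quotients of the reals}
By \cite[Lemma 2.5(c)]{AN}, if $A\subseteq\R$ contains a nonempty perfect set, then $\DC(A)$ implies $\DC(\R)$. So in our model the two local principles are as far apart as possible.

\begin{corollary}
In $\NN$, every nonempty $A\subseteq\R$ satisfies $\AComega(A)$, and it satisfies $\DC(A)$ if and only if it is countable.
\end{corollary}

Under $\AD+\Vv=\Ll(\R)$, a theorem of Woodin says that every equivalence relation on $\R$ has either a well-orderable quotient or a perfect set of pairwise inequivalent points; see~\cite{CK}. This dichotomy does not follow from $\AComega+\Reg$.

\begin{proposition}
In $\NN$ there is an equivalence relation on $\R$ with no perfect set of pairwise inequivalent points, whose quotient cannot be well-ordered.
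\end{proposition}

\begin{proof}
Take $X$ and $R$ from the proof of Theorem~\ref{th:notDC}. Declare $a,a'\in X$ equivalent if $\hat a=^*\hat a'$, and let $\R\setminus X$ be one further class. The relation $R$ respects this equivalence. So a well-ordering of the quotient would give a chain of classes, and then $\AComega$ would give an $R$-chain.

Let $P$ be a nonempty perfect set. Take a base $M$ over some $b_S$ that contains a code for $P$ and the enumeration of $\omega_1^{\Ll}$ by which we regard $X$ as a set of reals. Uncountably many points of $P$ are generic over $M$ for Cohen forcing on $P$. By Corollary~\ref{cor:definable}(c),(d), each of them either lies outside $X$ or is equivalent to $b_t\cap\omega_1^{\Ll}$ for some $t\in S$. These are countably many classes in $\NN$, so two points of $P$ are equivalent.
\end{proof}

\subsection{The Wadge hierarchy}\label{subsec:Wadge}
For $A,B\subseteq{}^\omega\omega$, write $A\le_{\mathrm W}B$ if $A$ is the preimage of $B$ under a continuous map, and $A<_{\mathrm W}B$ if moreover $B\not\le_{\mathrm W}A$. Martin and Monk proved from $\AD+\DC(\R)$ that $<_{\mathrm W}$ is well-founded, meaning that every nonempty family of sets has a minimal member; see~\cite{VanWesep}. Their use of $\DC(\R)$ cannot be weakened.

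\begin{theorem}[$\ZF$]
If $<_{\mathrm W}$ is well-founded, then $\DC(\R)$ holds.
\end{theorem}

\begin{proof}
Suppose that $R$ is a total relation on $\R$ with no chain. We imitate the difference hierarchy, with $R$ in place of an ordinal.

Partition $\omega$ into infinite sets $J_n$, for $n\in\omega$. For $x\in{}^\omega\omega$, let $(x)_n$ be the finite or infinite sequence of nonzero values of $x$ along $J_n$. Write $x\equiv y$ if $(x)_n=(y)_n$ for all $n$. Fix a bijection between the infinite sequences of positive integers and $\R\times2$. When $(x)_n$ is infinite, let $(a_n^x,i_n^x)$ be the corresponding pair.

Given $a\in\R$ and $x\in{}^\omega\omega$, let $k$ be largest such that $(x)_0,\dots,(x)_{k-1}$ are infinite and $a\mathrel{R}a_0^x\mathrel{R}\cdots\mathrel{R}a_{k-1}^x$. It exists because $R$ has no chain. Put $x\in A_a$ if $\sum_{n<k}i_n^x$ is odd. The set $A_a$ is invariant under $\equiv$.

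\begin{claim}
For every continuous $f\colon{}^\omega\omega\to{}^\omega\omega$ there is an $x$ with $x\equiv f(x)$.
\end{claim}

\begin{proof}
Define $x(m)$ by recursion. Suppose that $m\in J_n$. Let $u_m$ be the longest sequence of length at most $m$ that is an initial segment of $f(y)$ for all $y\supseteq x\res m$. Let $j$ be the number of nonzero values of $x\res m$ along $J_n$. Let $x(m)$ be the $(j+1)$-st nonzero value of $u_m$ along $J_n$ if there is one, and $0$ otherwise. By continuity the $u_m$ increase to $f(x)$, so $(x)_n=(f(x))_n$ for every $n$.
\end{proof}

By the claim, the complement of $A_a$ is never reducible to $A_a$. Now let $a\mathrel{R}a'$. For $i\in2$ there is a continuous $f_i$ such that $(f_i(x))_0$ corresponds to $(a',i)$, and $(f_i(x))_{n+1}=(x)_n$ for all $n$. Then $f_0$ reduces $A_{a'}$ to $A_a$, and $f_1$ reduces the complement of $A_{a'}$ to $A_a$. It follows that $A_{a'}<_{\mathrm W}A_a$. Since $R$ is total, the family $\{A_a\mid a\in\R\}$ has no minimal member.
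\end{proof}

\begin{corollary}
Assume $\ZF+\AD$. Then $\DC(\R)$ holds if and only if the Wadge hierarchy is well-founded.
\end{corollary}

By Theorem~\ref{th:main}, a proof of $\DC(\R)$ from $\AD$ would have to use more than countable choice and $\Reg$. The next natural test case is Turing determinacy, which implies $\AComega(\R)$ by a theorem of Peng and Yu~\cite{PY}.

\begin{question}
Relative to large cardinals, is it consistent with $\ZF$ that Turing determinacy holds and $\DC(\R)$ fails?
\end{question}

\end{document}
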